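\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Grass}{\mbox{\it Grass}}
\newcommand{\pos}{\operatorname{pos}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Schubert curves that are never maximal]{Real Schubert Calculus:
Curves that are never maximal and a question of Fulton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapiro and Shapiro proposed a way to choose real flags so that Schubert
intersections have as much real homology as complex homology.
For finite intersections in a Grassmannian their recipe is known to work.
We show that for curves in a Grassmannian no recipe can work.
There are smooth connected Schubert curves which, for all real flags in
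general position, have at most about half the number of real components
allowed by Harnack's bound.
In flag manifolds, the ratio of real to complex homology can be forced to be
arbitrarily small.
In the positive direction, we show that every zero-dimensional Schubert
problem with at least two solutions, on any flag manifold of any Lie type,
has instances with two rational solutions.
We also give a negative answer to a question of Sottile about discriminants.
\end{abstract}

\maketitle

\section{Introduction}

For a variety $X$ defined over $\RR$, write $b(X(\RR))$ and $b(X(\CC))$ for
the sums of the ${\mathbb Z}/2{\mathbb Z}$-Betti numbers of its real and of
its complex points.
The Smith-Thom inequality states that $b(X(\RR))\leq b(X(\CC))$.
When equality holds, $X$ is {\it maximal}, or has the {\it $M$-property}.
A finite set is maximal when all of its points are real.
A smooth connected projective curve of genus $g$ is maximal when it has
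$g+1$ real components.

The conjecture of Shapiro and Shapiro began as a statement about the
$M$-property.
It predicted that Schubert conditions imposed by flags osculating a real
rational normal curve cut out a maximal variety, whatever its dimension;
see~\cite[\S5.1]{So00} and~\cite{SS}.
Sottile~\cite{So00} gave evidence for the zero-dimensional case on
Grassmannians, and a counterexample on another flag manifold.
Following Fulton~\cite[\S7.2]{Fu}, he then asked whether {\it some} real
flags in general position make all solutions of a Schubert problem
real~\cite[Question~1]{So00}.

For Grassmannians both statements hold in dimension zero.
Vakil~\cite{Va} answered Fulton's question.
The conjecture was proved by Eremenko and Gabrielov~\cite{EG} for 2-planes
and by Mukhin, Tarasov, and Varchenko~\cite{MTV1,MTV2} in general, and Karp
and Purbhoo~\cite{KP} extended it to secant flags for hypersurface
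conditions.
In dimension one, Levinson~\cite{Le} described the real points of Schubert
curves given by osculating flags.

The two problems have a common sequel.
Given Schubert conditions of any total codimension, are there real flags in
general position for which the intersection of the Schubert varieties is
maximal?
Our main result is that there need not be, even for curves in a
Grassmannian.

Let $k\geq 2$.
In $\CC^{4k}$, take three $2k$-planes $U_1,U_2,U_3$ and subspaces
$U^-\subset U^+$ of dimensions $2k-1$ and $2k+1$.
Let $C_k\subset\Grass(2k,4k)$ be the set of $2k$-planes $E$ with
\begin{equation}\label{eq:conditions}
 \begin{array}{c}
 \dim E\cap U_i\ \geq\ k\quad\mbox{for } i=1,2,3,\\
 \dim E\cap U^-\ \geq\ k-1,\qquad \dim E\cap U^+\ \geq\ k.\rule{0pt}{14pt}
 \end{array}
\end{equation}
This is an intersection of four Schubert varieties.

\begin{thm}\label{thm:main}
For real subspaces $U_1,U_2,U_3,U^-\subset U^+$ in general position, $C_k$ is
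a smooth connected curve of genus
$$
  g\ =\ 1+\frac{k-2}{2}\binom{2k}{k},
$$
and $C_k(\RR)$ has at most $\frac{k+2}{4}\binom{2k}{k}$ connected components.
In particular, $C_k$ is never maximal when $k\geq 6$.
\end{thm}

Here and below, {\it general position} means outside a proper
Zariski-closed subset.
Thus the bound holds in every chamber of the space of real flags, and not
only for flags selected by a particular recipe.
As $k$ grows, the ratio of the bound to $g+1$ tends to $1/2$.
On flag manifolds the loss can be much larger.

\begin{cor}\label{cor:flags}
For every $\epsilon>0$ there are four Schubert conditions on a manifold of
partial flags in some $\CC^n$ with the following property.
For all real flags in general position, the intersection $X$ of the Schubert
varieties is smooth and connected, and
$b(X(\RR))<\epsilon\cdot b(X(\CC))$.
\end{cor}

We do not settle Fulton's question for zero-dimensional intersections in the
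manifold of flags in $\CC^n$; see~\cite{So00b} for some cases with a positive
answer.
We do prove a weaker statement that holds with no restriction on the
conditions or on the Lie type.

\begin{thm}\label{thm:pairs}
Let $G$ be a split reductive group over $\QQ$, and consider a Schubert
problem with $d\geq2$ solutions on a flag manifold $G/P$.
There is a Zariski dense set of flags defined over $\QQ$ for which at least
two solutions are defined over $\QQ$.
If $d\leq 3$, or if the Galois group of the problem is abelian, then all $d$
solutions may be taken to be defined over $\QQ$.
\end{thm}

In Section~\ref{sec:curves} we identify $C_k$ with a curve of divisors on
$\PP^1$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:flags}.
Section~\ref{sec:pairs} deduces Theorem~\ref{thm:pairs} from a rationality
statement for pairs of solutions.
In Section~\ref{sec:further} we give a counterexample
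to~\cite[Question~4c]{So00} on the form of discriminants, and list some
remaining questions.

\section{Schubert curves in a Grassmannian}\label{sec:curves}

\subsection{Some enumerative geometry}
The condition $\dim E\cap U\geq k$, for a $2k$-plane $U$, defines a Schubert
variety of codimension $k^2$ in $\Grass(2k,4k)$.
Four such conditions give a Schubert problem with $\binom{2k}{k}$ solutions.
It is the problem that Derksen used to exhibit a small Galois group;
see~\cite{Va}.
The second line of~\eqref{eq:conditions} is the Schubert condition whose
partition is the $k\times k$ square with one box removed.
Thus $C_k$ arises from Derksen's problem by relaxing one condition.

Schubert varieties are smooth in codimension one.
By Kleiman's Theorem~\cite{Kl}, for general subspaces $C_k$ is therefore a
smooth curve, provided it is not empty.

\subsection{An equivalent system}
Let $R_j$ be the space of binary forms of degree $j$ in $x,y$.
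We identify $\PP(R_j)$ with the effective divisors of degree $j$ on $\PP^1$.

\begin{lem}\label{lem:growth}
If $S\subset R_{2k-1}$ has dimension $k$, then $\dim(xS+yS)\geq k+1$.
Equality holds if and only if $S=h\cdot R_{k-1}$ for some $h\in R_k$.
\end{lem}

\begin{proof}
Let $h$ be the greatest common divisor of $S$, and put $e=2k-1-\deg h$.
Dividing by $h$ gives a surjection $S\otimes{\mathcal O}\to{\mathcal O}(e)$ of
bundles on $\PP^1$.
Its kernel has no sections, so it equals
${\mathcal O}(-a_1)\oplus\cdots\oplus{\mathcal O}(-a_{k-1})$ with each
$a_i\geq1$ and $\sum a_i=e$.
The kernel of $S\otimes R_1\to xS+yS$ has dimension $\#\{i\mid a_i=1\}$.
This is at most $k-1$, with equality exactly when $e=k-1$, that is, when
$S=h\cdot R_{k-1}$.
\end{proof}

A pencil $\Lambda\subset R_{2k}$ without base points defines a map
$\varphi:\PP^1\to\PP(\Lambda)$ of degree $2k$, whose fibres are the members
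of $\Lambda$.
Call $\Lambda$ {\it simple} if $\varphi$ has $4k-2$ distinct critical values.
Then each critical fibre has one double point and $2k-2$ simple points.
A general pencil is simple.

\begin{lem}\label{lem:model}
For real subspaces in general position, there is a real simple pencil
$\Lambda\subset R_{2k}$ such that $C_k$ is isomorphic over $\RR$ to
$$
  C_\Lambda\ :=\ \{(h,h')\in\PP(R_k)\times\PP(R_k)\mid hh'\in\Lambda\}.
$$
\end{lem}

\begin{proof}
The $U_i$ are pairwise complementary.
We may therefore write $\RR^{4k}=W\oplus W$ so that $U_1=W\oplus0$,
$U_2=0\oplus W$, and $U_3$ is the diagonal.
The first line of~\eqref{eq:conditions} then says that $E=S\oplus S$, for a
$k$-plane $S$ in the complexification of $W$.

The two projections $U^-\to W$ form a general pencil of
$2k\times(2k{-}1)$-matrices.
By Kronecker's normal form, which is valid over $\RR$, we may identify $W$
with the real forms in $R_{2k-1}$ so that $U^-$ is the kernel of the
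surjection
$$
  \mu\ :\ R_{2k-1}\oplus R_{2k-1}\longrightarrow R_{2k},\qquad
  (a,b)\longmapsto xa+yb .
$$
The choice of $U^+$ is the same as the choice of the pencil
$\Lambda:=\mu(U^+)$, so $\Lambda$ is real and general.

We have $\dim E\cap U^-=2k-\dim(xS+yS)$.
By Lemma~\ref{lem:growth}, this is at least $k-1$ if and only if
$S=h\cdot R_{k-1}$, and then it equals $k-1$.
In that case $\mu(E)=h\cdot R_k$, so $\dim E\cap U^+\geq k$ if and only if
$h$ divides a nonzero member of $\Lambda$.
This member is unique up to a scalar, as $\Lambda$ has no base points.

Thus $(h,h')\mapsto hR_{k-1}\oplus hR_{k-1}$ is a bijective morphism
$C_\Lambda\to C_k$ of projective curves, defined over $\RR$.
It is an isomorphism because $C_k$ is smooth.
\end{proof}

\subsection{The complex curve}
Fix a real simple pencil $\Lambda$, and let $\pi:C_\Lambda\to\PP(\Lambda)$
send $(h,h')$ to $hh'$.
A point of $\pi^{-1}(t)$ is a divisor $h$ of degree $k$ contained in the
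fibre $\varphi^{-1}(t)$.
Set
$$
  d\ :=\ \binom{2k}{k}
  \qquad\mbox{and}\qquad
  r\ :=\ \binom{2k-2}{k-1}\ =\ \frac{kd}{4k-2}.
$$

\begin{lem}\label{lem:genus}
The map $\pi$ has degree $d$.
It has $r$ simple ramification points over each critical value of $\varphi$,
and no others.
The curve $C_\Lambda$ is connected, of genus $1+(k-2)d/2$.
\end{lem}

\begin{proof}
Over a regular value of $\varphi$, the points of $C_\Lambda$ are the
$k$-element subsets of the fibre.
The local monodromy of $\varphi$ at a critical value is a transposition.
It moves a $k$-element subset exactly when the subset contains one of the two
transposed points but not the other.
So it acts on subsets as a product of $r$ disjoint transpositions.

The monodromy group of $\varphi$ is transitive and generated by
transpositions, so it is the full symmetric group.
This acts transitively on $k$-element subsets, and hence $C_\Lambda$ is
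connected.
There are $(4k-2)r=kd$ ramification points in all, and the Riemann-Hurwitz
formula gives $2g-2=-2d+kd$.
\end{proof}

\subsection{The real curve}
By Lemma~\ref{lem:genus}, for large $k$ a maximal $C_\Lambda$ would have about
one real component for every two ramification points of $\pi$.
We show that a component usually needs four.

Write $\PP^1_\RR$ for the circle of real points in the source of $\varphi$,
and $T$ for the circle of real points of $\PP(\Lambda)$.
Call a component $O$ of $C_\Lambda(\RR)$ {\it long} if $\pi(O)=T$, and
{\it short} otherwise.
On a short component, $\pi$ is a Morse function with values in an interval.
Its critical points are the ramification points of $\pi$ on $O$, so their
number is positive and even.

\begin{lem}\label{lem:two}
If some short component contains exactly two ramification points of $\pi$,
then $\varphi$ has exactly two real critical points.
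\end{lem}

\begin{proof}
Let $O$ be such a component, with $\pi(O)=[a,b]$.
It consists of two arcs $h_1(t)$ and $h_2(t)$, for $a\leq t\leq b$.
They agree at $a$ and at $b$, and are distinct and real analytic on $(a,b)$.

For $t$ near $a$, the subsets $h_1(t)$ and $h_2(t)$ are exchanged by the
local monodromy, so they have $k-1$ points in common.
The condition that two forms share a factor of degree at least $k-1$ is
Zariski closed.
By analyticity it holds on all of $(a,b)$.
As $h_1(t)\neq h_2(t)$, their greatest common divisor has degree exactly
$k-1$ there.
It is real and varies continuously with $t$.
So there are continuous maps $z_1,z_2:(a,b)\to\PP^1_\RR$ with
\begin{equation}\label{eq:swap}
   h_1(t)+z_2(t)\ =\ h_2(t)+z_1(t)
\end{equation}
as divisors, where $z_1(t)\neq z_2(t)$ and $\varphi(z_i(t))=t$.

The images of $z_1$ and $z_2$ are disjoint open arcs in $\PP^1_\RR$, and
$\varphi$ is injective on each.
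A simple real critical point is a local extremum, so neither arc contains a
critical point of $\varphi$.
Since the fibres of $\varphi$ are finite, $z_1$ and $z_2$ extend continuously
to $[a,b]$.
By~\eqref{eq:swap}, $z_1(a)=z_2(a)$ and $z_1(b)=z_2(b)$.
The two arcs and these two points form a circle embedded in $\PP^1_\RR$,
which must be all of $\PP^1_\RR$.
Hence $z_1(a)$ and $z_1(b)$ are the only real critical points of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:model} and~\ref{lem:genus}, it remains to show that
$C_\Lambda(\RR)$ has at most $(k+2)d/4$ components.
Each critical fibre of $\varphi$ contains a single critical point, so a
critical value is real if and only if its critical point is real.

Suppose first that $\varphi$ has no real critical point.
Then $\pi$ has no real ramification point, so every component is long.
There are at most $d\leq(k+2)d/4$ of these.

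Now suppose that $\varphi$ has a real critical point.
On one side of its critical value there is a regular value $t\in T$ whose
fibre contains two non-real conjugate points.
A real divisor $h\subset\varphi^{-1}(t)$ contains both of them or neither.
Every long component meets $\pi^{-1}(t)$, so the number of long components is
at most
$$
  \binom{2k-2}{k-2}+\binom{2k-2}{k}\ =\ d-2r\ =\ \frac{k-1}{2k-1}\,d
  \ <\ \frac d2 .
$$

We claim that there are at most $kd/4$ short components.
If each contains at least four ramification points, this holds because $\pi$
has only $kd$ ramification points.
Otherwise, Lemma~\ref{lem:two} shows that $\varphi$ has two real critical
values.
Then $\pi$ has at most $2r$ real ramification points, and so there are at
most $r\leq kd/4$ short components.
Adding the two bounds gives $(k+2)d/4$.

Finally, if $k\geq6$ then $(k+2)d/4\leq(k-2)d/2=g-1$.
\end{proof}

\begin{rem}
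For $k=6$, the curve $C_6\subset\Grass(12,24)$ has genus 1849.
A maximal curve of this genus has 1850 real components, and $C_6$ has at most
1848.
\end{rem}

\subsection{Flag manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:flags}]
Take $k=10$.
By Theorem~\ref{thm:main}, $b(C_{10}(\RR))\leq 6d$ and
$b(C_{10}(\CC))=8d+4$, so their ratio is less than $3/4$.
We realize a product of $m$ such curves as a Schubert intersection.

Consider flags $E_{20}\subset E_{40}\subset E_{60}\subset\cdots\subset
E_{40m}=\CC^{40m}$, where subscripts denote dimensions, and put $E_0=0$.
Their manifold fibres over the manifold of coarser flags $(E_{40j})_j$.
The fibre is the product of the $m$ Grassmannians of 20-planes in the
quotients $E_{40j}/E_{40(j-1)}$.
A complete flag $F$ in $\CC^{40m}$ induces a complete flag in each quotient.
A Schubert cell for $F$ is specified by a Schubert cell in the base together
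with a Schubert cell, for the induced flag, in each of the $m$ Grassmannians.

For the first flag $F^1$, take the point $E_{40j}=F^1_{40j}$ in the base.
For $F^2,F^3,F^4$, take the open cell.
In every quotient, let $F^i$ impose the $i$th of the four Schubert
conditions~\eqref{eq:conditions}.
For general flags, the point given by $F^1$ lies in the other three open
cells, and the four flags induced in each quotient are in general position.
The intersection $X$ of the four Schubert varieties is then a product of $m$
curves of the form $C_{10}$, each defined by real subspaces.
By the K\"unneth formula, $b(X(\RR))<(3/4)^m\, b(X(\CC))$.
\end{proof}

\section{Pairs of solutions}\label{sec:pairs}

\subsection{Schubert problems on $G/P$}
Let $G$ be a split reductive group over $\QQ$, with Weyl group $W$ and full
flag manifold ${\mathcal B}=G/B$.
Two flags $E,F\in{\mathcal B}$ have a relative position $\pos(E,F)\in W$.

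It suffices to consider Schubert problems on ${\mathcal B}$.
Indeed, given a problem on $G/P$, lift its first Schubert cell to the cell in
${\mathcal B}$ that maps isomorphically onto it, and replace the other
Schubert varieties by their inverse images.
For general flags this changes neither the solutions nor their fields of
definition.

So fix $w_1,\ldots,w_s\in W$ whose Schubert cells have total codimension
$\dim{\mathcal B}$, and set
$$
  Y\ :=\ \{(E,F^1,\ldots,F^s)\mid \pos(E,F^i)=w_i\mbox{ for all }i\}.
$$
This is an irreducible variety, rational over $\QQ$.
By Kleiman's Theorem, there is a dense open set
${\mathcal U}\subset{\mathcal B}^s$ over which $Y$ contains all solutions and
is an unramified covering of degree $d$.
The {\it Galois group} of the problem is the monodromy group of this covering
over $\CC$.
Its orbits on ordered pairs of solutions correspond to the irreducible
components of
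$$
  Y^{(2)}\ :=\ Y\times_{{\mathcal B}^s}Y
$$
that dominate ${\mathcal B}^s$.

\subsection{Rationality}
The following uses the decomposition of an intersection of two Schubert cells
due to Deodhar~\cite{De} and Curtis~\cite{Cu}.
The point is to apply it with the two {\it solutions} as the reference flags.

\begin{thm}\label{thm:rational}
Every irreducible component of the complex variety $Y^{(2)}$ is defined over
$\QQ$ and is rational over $\QQ$.
\end{thm}

\begin{proof}
For a simple reflection $\sigma$, the {\it $\sigma$-lines} in ${\mathcal B}$
are the fibres of the $\PP^1$-bundle ${\mathcal B}\to G/P_\sigma$.
This bundle is Zariski locally trivial over $\QQ$.
Given a flag $E'$, the function $\pos(E',\cdot)$ takes two values
$v<v\sigma$ on a $\sigma$-line.
The smaller value is taken at a single point, which we call the
{\it nearest point} to $E'$.

Choose a reduced word for each $w_i$.
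If $w_i=\sigma_1\cdots\sigma_l$ and $\pos(E,F^i)=w_i$, there is a unique
sequence
$$
  E=F_0,\ F_1,\ \ldots,\ F_l=F^i
$$
in which $F_{j-1}$ and $F_j$ are distinct points of a $\sigma_j$-line.
This identifies the Schubert cell with the variety of such sequences.
To a point $(E,E',F^1,\ldots,F^s)$ of $Y^{(2)}$, attach the relative position
$\pos(E',E)$ and, for each $i$, the list of relative positions
$v_j:=\pos(E',F_j)$.
Each list must end with $v_l=w_i$.
These data partition $Y^{(2)}$ into finitely many locally closed strata
defined over $\QQ$.

We build a stratum one flag at a time.
The pairs $(E,E')$ in a given relative position form a Zariski locally
trivial bundle of affine spaces over ${\mathcal B}$.
Suppose $F_{j-1}$ has been chosen.
There are three possibilities for $F_j$ on the $\sigma_j$-line through
$F_{j-1}$.
\begin{enumerate}
\item[(i)]
  $v_{j-1}\sigma_j>v_{j-1}$.
  Then $F_{j-1}$ is the nearest point, $v_j=v_{j-1}\sigma_j$, and $F_j$ is
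  any other point.
\item[(ii)]
  $v_j=v_{j-1}\sigma_j<v_{j-1}$.
  Then $F_j$ is the nearest point.
\item[(iii)]
  $v_{j-1}\sigma_j<v_{j-1}=v_j$.
  Then $F_j$ is any point other than $F_{j-1}$ and the nearest point.
\end{enumerate}
As $v_{j-1}$ is fixed, the nearest point is a section of the $\PP^1$-bundle
defined over $\QQ$, and so is $F_{j-1}$.
Each step therefore passes to a section, or to the complement of one or two
sections, in a Zariski locally trivial $\PP^1$-bundle.
The choices for different $i$ are independent of each other.

It follows that every stratum is irreducible over $\CC$ and rational over
$\QQ$.
Each irreducible component of $Y^{(2)}$ is the closure of a stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Choose an orbit of the Galois group on pairs of distinct solutions, and let
$Z$ be the corresponding component of $Y^{(2)}$.
By Theorem~\ref{thm:rational}, $Z(\QQ)$ is Zariski dense in $Z$.
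Its image is therefore Zariski dense in ${\mathcal B}^s$.
Over a point of this image lying in ${\mathcal U}$ there are two distinct
solutions defined over $\QQ$.
If $d=3$, the remaining solution is fixed by
$\operatorname{Gal}(\overline{\QQ}/\QQ)$, so it too is defined over $\QQ$.

The Galois group is transitive, as $Y$ is irreducible.
If it is abelian, it acts freely on the solutions.
Then, over ${\mathcal U}$, the variety $Y^{(2)}$ has $d$ components, and the
first projection maps each isomorphically onto $Y$.
By Theorem~\ref{thm:rational} these components are defined over $\QQ$.
So whenever one solution is defined over $\QQ$, all of them are.
\end{proof}

\begin{rem}
The two rational solutions may be taken in any prescribed orbit of pairs.
Complex conjugation shows that when $d\geq3$ is odd, at least three solutions
are then real.
In particular, a counterexample to Fulton's question on any flag manifold has
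at least four solutions and a nonabelian Galois group.
\end{rem}

\section{Further remarks}\label{sec:further}

\subsection{A counterexample concerning discriminants}
Consider a Schubert problem on a Grassmannian, with flags osculating the
rational normal curve at points $s_1,\ldots,s_n$.
Its discriminant is a polynomial in the $s_i$ that vanishes when two
solutions coincide.
Sottile asked whether it is always a sum of squares, and whether the squared
polynomials may be taken to be monomials in the $s_i$ and the differences
$s_i-s_j$~\cite[Questions~4b and~4c]{So00}.
We show that the second of these can fail.

Identify $\CC^8$ with the polynomials in $x$ of degree at most 7, and take
$s\mapsto(x-s)^7$ as the rational normal curve.
A 2-plane satisfies the Pieri condition $J_a$ at $s$ if it contains a nonzero
multiple of $(x-s)^{a+1}$.
It satisfies $J_5$ at $\infty$ if it contains a nonzero polynomial of degree
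at most 1.

\begin{thm}\label{thm:disc}
\mbox{ }
\begin{enumerate}
\item[{\rm(i)}]
On $\Grass(2,8)$, impose $J_3,J_3,J_1,J_5$ at $0,t,s,\infty$, respectively.
This problem has two solutions, and its discriminant is
$$
  \Delta\ =\ 9s^2-9st+4t^2 .
$$
No product of $\Delta$ with a monomial in $s$, $t$, $s-t$ is a nonnegative
combination of squares of such monomials.
\item[{\rm(ii)}]
On $\Grass(2,8)$, impose $J_1$ at $s_1,\ldots,s_7$ and $J_5$ at $\infty$.
The discriminant of this problem is that of the derivative of
$\prod_i(x-s_i)$.
It is not a nonnegative combination of squares of monomials in the $s_i$ and
their differences.
\end{enumerate}
\end{thm}

\begin{proof}
Impose $J_5$ at $\infty$ and $J_{a_i}$ at distinct points $s_i$, where
$\sum a_i=7$.
Set $f:=\prod_i(x-s_i)^{a_i}$.
A solution has a basis $p,q$ with $\deg q\leq1$.
Its Wronskian $p'q-pq'$ is nonzero, has degree at most 7, and is divisible by
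$f$.
So $q$ has degree 1, and we may assume that $q=x-y$ and $p'q-pq'=f$.
Differentiating gives $f'=p''q$, whence $f'(y)=0$.

Also $f(y)\neq0$.
Otherwise $y=s_i$ would be a common root of $p$ and $q$.
As the 2-plane contains a multiple of $(x-s_i)^{a_i+1}$, its Wronskian would
then vanish at $s_i$ to order greater than $a_i$.

Conversely, suppose $f'(y)=0\neq f(y)$.
Then $f/(x-y)^2$ has zero residue at $y$, so it is the derivative of a
rational function $p/(x-y)$ with $\deg p=7$.
The span of $p$ and $x-y$ is a solution, and it is determined by $y$.
Thus the solutions correspond to the roots of $f'/f$.
\smallskip

(i) Here $f=x^3(x-t)^3(x-s)$, and the equation for $y$ is
\begin{equation}\label{eq:quadratic}
   7y^2-(6s+4t)y+3st\ =\ 0 .
\end{equation}
Its discriminant is $4\Delta$.
The forms $s^2$, $t^2$, $(s-t)^2$ are a basis of the binary quadratic forms,
and
$$
  2\Delta\ =\ 9s^2+9(s-t)^2-t^2 .
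$$
So $\Delta$ is not a nonnegative combination of them.

Now suppose $M\Delta=\sum c_jM_j^2$, where $M$ and the $M_j$ are monomials in
$s$, $t$, $s-t$ and each $c_j>0$.
Nonnegative terms cannot cancel.
Hence every $M_j^2$ has the same degree as $M\Delta$, and vanishes along each
of the lines $s=0$, $t=0$, $s=t$ to at least the order that $M$ does.
The least of these orders along a line is the order of $M$, which is
therefore even.
Dividing by $M$ writes $\Delta$ as a nonnegative combination of $s^2$, $t^2$,
and $(s-t)^2$, a contradiction.
\smallskip

(ii) Let $D(s_1,\ldots,s_7)$ be the discriminant of $f'$.
Substitute
$$
  (s_1,\ldots,s_7)\ =\
  (-\epsilon,\,0,\,\epsilon,\ t-\epsilon,\,t,\,t+\epsilon,\ s).
$$
As $\epsilon\to0$, four roots of $f'$ are $\pm\epsilon/\sqrt3$ and
$t\pm\epsilon/\sqrt3$, up to terms of order $\epsilon^2$.
The other two tend to the roots $y_1,y_2$ of~\eqref{eq:quadratic}.
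We have $7y_1y_2=3st$ and $7(y_1-t)(y_2-t)=3t(t-s)$.
So the coefficient of the lowest power of $\epsilon$ in $D$ is a positive
multiple of
$$
  t^8\cdot(st)^4\cdot\bigl(t(s-t)\bigr)^4\cdot\Delta .
$$

Under this substitution, a monomial in the $s_i$ and their differences either
vanishes, or its lowest coefficient in $\epsilon$ is a constant times a
monomial in $s$, $t$, $s-t$.
If $D$ were a nonnegative combination of squares of monomials, then comparing
lowest coefficients would contradict~(i).
\end{proof}

The polynomial $\Delta$ is positive definite, so it is a sum of squares.
So is the discriminant in~(ii), by a theorem of Sanyal, Sturmfels, and
Vinzant~\cite{SSV}.
Only the monomial form of the squares fails.

\subsection{Further questions}
The proof of Theorem~\ref{thm:main} uses the special monodromy of Derksen's
problem, in which one branch point carries many ramification points.
It says nothing about hypersurface conditions.
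\medskip

\noindent{\bf Question 1: }
Can a curve cut out by hypersurface Schubert conditions on a Grassmannian
always be made maximal?
\medskip

Corollary~\ref{cor:flags} obtains a small ratio by taking products.
\medskip

\noindent{\bf Question 2: }
Is there a constant $c>0$ such that every smooth connected Schubert curve of
genus $g$ has at least $c(g+1)$ real components for suitable real flags?
By Theorem~\ref{thm:main}, such a constant is at most $1/2$.
\medskip

The proof of Theorem~\ref{thm:rational} does not extend to three solutions,
since triples of flags have moduli.
\medskip

\noindent{\bf Question 3: }
Does every Schubert problem with at least four solutions on the manifold of
flags in $\CC^n$ have an instance with four real solutions?

\end{document}
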